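\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\n}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ADM}{\mathfrak{m}_{ADM}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title[The sharp range of exponents]{The sharp range of exponents for $p$-capacitary inequalities in $3$-manifolds with nonnegative scalar curvature}
\author{Claude}
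\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia, Yin and Zhou proved two families of inequalities, sharp on Schwarzschild manifolds, for $p$-capacitary functions on asymptotically flat $3$-manifolds with nonnegative scalar curvature and simple topology, where $1<p<3$. We show that these inequalities hold for all $1<p\le5$ and fail for every $p>5$. We also prove, for arbitrary topology and arbitrary boundary, that the Schwarzschild-normalized $p$-capacity is non-increasing in $p\in(1,3)$. This answers a question of Mazurowski and Yao. It also gives, for $2<p<3$, the optimal mass-to-$p$-capacity inequality for minimal boundaries of any topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be an asymptotically flat $3$-manifold with nonnegative scalar curvature. If its boundary $\Sigma$ is an outermost minimal surface, the Riemannian Penrose inequality of Huisken-Ilmanen \cite{HI} and Bray \cite{Br} bounds the ADM mass from below by $\sqrt{|\Sigma|/16\pi}$. One step in Bray's proof is the inequality
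\begin{equation}\label{bray}
\ADM\ge\frac1{4\pi}\Capa_2(\Sigma),
\end{equation}
which holds for every minimal boundary, whatever the topology \cite[Theorem 9]{Br}.

Under topological assumptions, Bray-Miao \cite{BM} extended \eqref{bray} to non-minimal boundaries, and Xiao \cite{X} extended it to the $p$-capacity with $1<p<3$. Both used inverse mean curvature flow. Arguments based on the level sets of capacitary functions were developed in \cite{AMMO,M,O,HMT,MY1}. The most general result of this kind is due to Xia-Yin-Zhou \cite[Theorem 1.1]{XYZ}. For $1<p<3$, connected $\Sigma$ and $H_2(M,\Sigma)=0$, it compares the boundary integrals of the $p$-capacitary function with those of a Schwarzschild exterior of the same capacity. See \cite{CF,P,XYZ2} for recent variants and applications. For $p\ge3$ the $p$-capacity vanishes. Mazurowski-Yao \cite{MY2} treated the endpoint $p=3$ by means of a logarithmic capacity, for conformally flat manifolds with minimal boundary.

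In this paper we determine the exact range of $p$ in the theorem of Xia-Yin-Zhou, and we compare the capacities of different exponents with one another. We first fix the setting.

Throughout, $(M,g)$ is a smooth, connected, complete $3$-manifold with nonempty compact boundary $\Sigma$ and one end. It is asymptotically flat: $g_{ij}=\delta_{ij}+O_2(|x|^{-\tau})$ on the end for some $\tau>\frac12$, and the scalar curvature $R$ is integrable. The mean curvature $H$ refers to the normal pointing towards infinity. We set
\[
N:=1+\dim H^1(M,\Sigma;\rr).
\]
By Lefschetz duality, the topological assumptions of \cite{XYZ} imply $N=1$. The converse is false, as the exterior of a solid torus shows. The exterior of $j$ disjoint balls in $\rr^3$ has $N=j$.

For $p>1$ put
\[
a:=\frac{3-p}{p-1},\qquad \ell_a(r):=\frac{1-r^{-a}}a\quad(a\ne0),\qquad \ell_0(r):=\log r .
\]
The \emph{$p$-potential} of $(M,g)$ is the weak solution of
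\begin{equation}\label{potential}
\Delta_pU=0\ \text{ in }M,\qquad U\text{ is constant on }\Sigma,\qquad U=\ell_a(|x|)+O_2(|x|^{-a-\tilde\tau}),
\end{equation}
where $\max\{\frac12,-a\}<\tilde\tau<\min\{\tau,1\}$. We call its boundary value $t_0$ the \emph{Robin constant}. The \emph{capacity radius} $\fr_p$ is defined by $\ell_a(\fr_p)=t_0$. If $p>3$ and $t_0\le1/a$, this equation has no positive solution, and we put $\fr_p=0$.

For $p<3$ these are familiar objects. Let $u$ be the $p$-capacitary function, with $u=0$ on $\Sigma$ and $u\to1$ at infinity, and let $\mathfrak c_p=(\Capa_p(\Sigma)/4\pi)^{1/(p-1)}$, where $\Capa_p(\Sigma)=\int_M|\n u|^p$. The known expansion $u=1-\frac{\mathfrak c_p}a|x|^{-a}+O_2(|x|^{-a-\tilde\tau})$, see \cite{Ch} and \cite[Section 1]{XYZ}, gives
\begin{equation}\label{dictionary}
U=\frac1a-\frac{1-u}{\mathfrak c_p},\qquad \Capa_p(\Sigma)=4\pi a^{p-1}\fr_p^{\,3-p}.
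\end{equation}
For $3\le p\le5$ we prove in the Appendix that $U$ exists, is unique and does not depend on the chart.

Our models are Schwarzschild manifolds outside a symmetric sphere. For $r_0>0$ and $y_0>-1$ let
\[
\cS(r_0,y_0):=\bigl([0,\infty)\times\mathbb S^2,\ ds^2+r(s)^2g_{\mathbb S^2}\bigr),\qquad \ddot r=\frac m{r^2},\quad r(0)=r_0,\quad\dot r(0)=y_0,
\]
where $m=\frac{r_0}2(1-y_0^2)$ is the mass. The parameter used in \cite{XYZ} is $k=\frac{1-y_0}{1+y_0}$. Here we also allow $y_0<0$, that is $k>1$, in which case the boundary lies behind the horizon. Let $t=t(s)$ be the $p$-potential of the model. We regard $r$ and
\begin{equation}\label{modelfunctions}
y:=\dot r,\qquad T:=1-at,\qquad\eta:=yr^a,\qquad G:=\int_s^\infty Tr^{-2}\,ds
\end{equation}
as functions of $t$. A model is \emph{admissible} if it has the same Robin constant as $(M,g)$. Given such a model, we measure the deviation of $\Sigma_t=\{U=t\}$ from the corresponding sphere by
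\begin{equation}\label{DE}
D(t):=\frac1{2a}\Bigl(r^{-2a}-\frac1{4\pi}\int_{\Sigma_t}|\n U|^2\Bigr),\qquad
E(t):=\frac1{8\pi}\int_{\Sigma_t}H|\n U|-yr^{-a}.
\end{equation}
For $p=3$ the first definition is replaced by $D:=-\frac1{4\pi}\int_{\Sigma_t}|\n U|^2\log(r|\n U|)$.

Our main result is the following.

\begin{Theorem}\label{thm:main}
Assume that $R\ge0$ and $N=1$, and let $1<p\le5$. For every admissible model, of mass $m$, the following inequalities hold at $t=t_0$:
\begin{align}
Tr^{a-1}D+G\,(E+a\eta D)&\ge0,\label{I}\\
r^aD&\le(\ADM-m)\,G.\label{II}
\end{align}
If $p<5$, equality in either one holds if and only if $(M,g)$ is isometric to the given model. If $p=5$, it holds if and only if $(M,g)$ is isometric to some model.
\end{Theorem}

\begin{Remark}
(i) For $p<3$ and $y_0\ge0$ these are the inequalities of \cite[Theorems 1.1 and 1.2]{XYZ}. Indeed, by \eqref{dictionary} and Proposition \ref{prop:model}, the common left-hand side in \cite[Theorem 1.1]{XYZ} equals $8\pi ar^{2a}D$. The factor written there as $(1-a\eta(r_0))/m$ equals $r^aG$, and the expression in braces equals $-8\pi\eta(E+a\eta D)$.

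(ii) For $p=5$ one has $T=y\sqrt r$ and $G=2/\sqrt r$, and the model drops out. With $V=U+2=2\sqrt{|x|}+o(1)$, the inequalities read
\[
\int_\Sigma H|\n V|\ge4\pi V|_\Sigma,\qquad \int_\Sigma|\n V|^2\le8\pi\ADM+\pi(V|_\Sigma)^2 .
\]
\end{Remark}

The range of exponents cannot be enlarged, even if one only compares with the model of the correct mass.

\begin{Theorem}\label{thm:fail}
For every $p>5$ there is a scalar-flat $(M,g)$, diffeomorphic to the exterior of a ball and possessing a $p$-potential, such that both \eqref{I} and \eqref{II} are false for the admissible model of mass $m=\ADM$.
\end{Theorem}

To state the consequences for capacities, we put
\[
y_\Sigma:=\Bigl(\frac1{16\pi N}\int_\Sigma H_+^2\Bigr)^{\frac12},\qquad
\rho_p:=N^{-\frac1{3-p}}\,\frac{\fr_p(M)}{\fr_p(\cS(1,y_\Sigma))},
\]
where $H_+=\max\{H,0\}$. If $N=1$, the first factor in $\rho_p$ is read as $1$ and we allow $1<p<5$. If $N\ge2$, we require $1<p<3$. Thus, for $p<3$, the manifold has the same $p$-capacity as $N$ copies of $\cS(\rho_p,y_\Sigma)$.

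Theorem \ref{thm:main} extends the mass-to-capacity and capacity-to-area inequalities of \cite[Theorem 1.3]{XYZ} as follows.

\begin{Theorem}\label{thm:masscap}
Assume that $R\ge0$ and $N=1$, and let $1<p<5$. Then
\begin{equation}\label{masscap}
\ADM\ge\frac{\rho_p}2\,(1-y_\Sigma^2),\qquad|\Sigma|\ge4\pi\rho_p^2 .
\end{equation}
Equality in either one holds if and only if $(M,g)$ is a model with $y_0\ge0$. In particular, if $H\le0$, then
\begin{equation}\label{horizon}
\ADM\ge\frac12\left(\frac{\sqrt\pi\,\Gamma(a+1)}{\Gamma(a+\frac12)}\right)^{\frac1a}\fr_p,
\end{equation}
which is read as $\ADM\ge2\fr_3$ for $p=3$.
\end{Theorem}

The next two theorems need no topological assumption.

\begin{Theorem}\label{thm:pq}
Assume that $R\ge0$, and let $1<q<p<3$. Then
\[
\sqrt{\frac{|\Sigma|}{4\pi N}}\ \ge\ \rho_q\ \ge\ \rho_p .
\]
If $N=1$, one may also take $p=3$. Equality in either inequality holds if and only if $(M,g)$ is a model with $y_0\ge0$.
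\end{Theorem}

\begin{Theorem}\label{thm:N}
Assume that $R\ge0$ and that $\Sigma$ is minimal. Let $2<p<3$, and let $\Lambda_p$ be the $p$-capacity of the horizon in the Schwarzschild manifold of mass $1$. Then
\begin{equation}\label{Nineq}
\Capa_p(\Sigma)\le N^{p-2}\Lambda_p\,\ADM^{3-p}.
\end{equation}
The constant is optimal for every $N$. Equality holds if and only if $(M,g)$ is a Schwarzschild manifold outside its horizon.
\end{Theorem}

\begin{Remark}
(i) For $p=3$, conformally flat $g$ and minimal $\Sigma$, inequality \eqref{horizon} is \cite[Theorem 1]{MY2}. The constant in \eqref{horizon} tends to infinity as $p\to5$.

(ii) For minimal boundary, Mazurowski-Yao \cite[Section 1.2]{MY1} asked how the lower bound $(\Capa_p(\Sigma)/\Lambda_p)^{1/(3-p)}$ for the mass depends on $p$, and raised the possibility that it is monotone. For $N=1$ this bound is $\rho_p/2$. By Theorem \ref{thm:pq} it is strictly decreasing, unless $(M,g)$ is Schwarzschild.

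(iii) We do not know whether $\rho_p$ is monotone on $(3,5)$. For $N\ge2$, we obtain a sharp bound involving the mass only in the situation of Theorem \ref{thm:N}. We were unable to remove the assumption $N=1$ from \eqref{II} and from the first inequality in \eqref{masscap} when $p<2$.
\end{Remark}

All of the inequalities above come from one monotone quantity. If $N=1$, let $w=U$. If $N\ge2$ and $p<3$, define $w$ by
\[
1-aw=N^{\frac1{p-1}}(1-aU).
\]
In the latter case, $t_0$, $\Sigma_t$ and admissibility refer to $w$, and in \eqref{DE} we replace $U$ by $w$ and divide both integrals by $N$.

\begin{Theorem}\label{thm:mono}
Assume that $R\ge0$, and that either $N=1$ and $1<p\le5$, or $1<p<3$. For every admissible model, $G$ is positive and
\[
F(t):=m+\frac{r^aD}{G}
\]
agrees almost everywhere, and at all regular values, with a concave non-decreasing function of the increasing variable $\kappa:=y/G$. If $N=1$, then $F\to\ADM$ at infinity. Moreover, $F$ is constant if and only if $(M,g)$ is the given model (for $p<5$) or some model (for $p=5$).
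\end{Theorem}

Let us comment on the method. The use of $p$-harmonic foliations in the study of mass goes back to Kijowski and Jezierski \cite{JK}, and the combination of the Bochner and Gauss-Bonnet formulas that we use is due to Stern \cite{S}. The resulting differential inequality on regular level sets, with its coefficient $2a+1=\frac{5-p}{p-1}$, appears in \cite{MY1,XYZ} for $p<3$. Our regularization is adapted from \cite{AMMO,HMT}. Three conditions govern the passage beyond $p=3$: this coefficient must be nonnegative, the Robin constant must be defined for every decay rate $\tau>\frac12$, and $T$ must be nonnegative on the Schwarzschild horizon. Each of them amounts to $a\ge-\frac12$. Theorem \ref{thm:pq} follows the test function argument of \cite{BM,X}, with the $q$-potential in place of inverse mean curvature flow. For this we prove the differential inequality in the sense of distributions, so that nothing needs to be known about the critical values.

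Section 2 collects the properties of the models. Sections 3, 4 and 5 treat the concavity, the rigidity and the asymptotic behavior of $F$. Section 6 contains the proofs of the inequalities, and Section 7 the counterexample. The Appendix constructs the $p$-potential for $3\le p\le5$.

\section{$p$-potentials in Schwarzschild manifolds}

Dots denote derivatives in $s$ and primes denote derivatives in $t$. On a model we have $y^2=1-2m/r$. Since $(a+1)(p-1)=2$, the potential is determined, for every $p>1$, by
\[
\dot t=r^{-a-1},\qquad t=\ell_a(r)+O(r^{-a-1})\quad\text{as }s\to\infty .
\]
Its range is $[t_0,t_\infty)$, where $t_\infty=1/a$ for $p<3$ and $t_\infty=\infty$ otherwise. We have
\begin{equation}\label{odes}
r'=\eta r,\qquad y'=mr^{a-1},\qquad T'=-a,\qquad G'=-Tr^{a-1}.
\end{equation}
Multiplying lengths by $\lambda$ multiplies $T$ by $\lambda^{-a}$, and adds $\log\lambda$ to $t$ if $a=0$. Hence $\fr_p(\cS(r_0,y_0))=r_0\,\fr_p(\cS(1,y_0))$.

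\begin{Proposition}\label{prop:model}
On every model,
\begin{equation}\label{mG}
mG=r^{-a}-Ty,\qquad G=\frac{1+o(1)}{a+1}\,r^{-a-1}\quad\text{as }s\to\infty .
\end{equation}
If $p<5$, then $T>0$ wherever $y\ge0$. If $p\le5$ or $m\le0$, then $G>0$, and $\kappa=y/G$ satisfies $\kappa'=1/(rG^2)$.
\end{Proposition}

\begin{proof}
The asymptotics of $G$ follow from $T=r^{-a}+O(r^{-a-1})$. The two sides of the first identity vanish at infinity, and they have the same derivative by \eqref{odes}.

If $a\ge0$, then $T>0$, and so $G>0$. Let $a<0$. Then $T$ is increasing and
\begin{equation}\label{Tformula}
T=r^{-a}+a\int_s^\infty r^{-a-1}(1-y)\,ds .
\end{equation}
If $m\le0$, then $y\ge1$, so again $T>0$ and $G>0$. If $m>0$, we work on the two-ended Schwarzschild manifold. The substitution $z=2m/r$ gives the value of $T$ on the horizon:
\begin{equation}\label{Th}
T_h=(2m)^{-a}\Bigl(1+a\int_0^1z^{a-1}\bigl((1-z)^{-\frac12}-1\bigr)dz\Bigr)=(2m)^{-a}\,\frac{\sqrt\pi\,\Gamma(a+1)}{\Gamma(a+\frac12)} .
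\end{equation}
This is a Beta integral for $a>0$, and the formula extends to $a>-1$ by analyticity. Thus $T_h>0$ for $p<5$ and $T_h=0$ for $p=5$. Consequently $G>0$ on and outside the horizon. If $s$ lies behind the horizon and $s^*$ is its mirror image, then $T(s)=2T_h-T(s^*)$ and $y(s)=-y(s^*)$. Hence $mG(s)=mG(s^*)+2T_hy(s^*)>0$.

Finally, $\kappa'=r^{a-1}(mG+Ty)/G^2=1/(rG^2)$.
\end{proof}

We introduce the operator
\[
\cL f:=f''+(2a+1)\eta f'+a(2a+1)\eta^2f .
\]

\begin{Proposition}\label{prop:L}
We have $\cL(\ell_{2a}(r))=\frac12\bigl(1+(2a+1)\eta^2\bigr)$ and $\cL(r^{-a}G)=0$. If $G>0$, then for every distribution $D$ and $F=m+r^aD/G$,
\begin{equation}\label{selfadjoint}
\Bigl(\frac{dF}{d\kappa}\Bigr)'=(rG^2F')'=r^{a+1}G\,\cL D .
\end{equation}
\end{Proposition}

\begin{proof}
The first formula follows from $(\ell_{2a}(r))'=yr^{-a}$ and $(yr^{-a})'=\frac12(1-(2a+1)y^2)$. Since $\eta'=a\eta^2+mr^{2a-1}$, we can write
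\[
\cL=\bigl(\partial_t+(a+1)\eta\bigr)(\partial_t+a\eta)-amr^{2a-1}.
\]
Now $(\partial_t+a\eta)(r^{-a}G)=-T/r$, so $\cL(r^{-a}G)=ar^{a-1}(r^{-a}-Ty-mG)=0$. As $\eta=r'/r$, every positive solution $f$ of $\cL f=0$ satisfies $(r^{2a+1}f^2(D/f)')'=r^{2a+1}f\cL D$. For $f=r^{-a}G$ this is \eqref{selfadjoint}.
\end{proof}

\section{Monotonicity}

In Sections 3 to 6 we work under the assumptions of Theorem \ref{thm:mono}. The function $w$ is $C^1$ up to the boundary, and smooth where $\n w\ne0$. By the Hopf lemma and \eqref{potential}, all values close to $t_0$ or to $t_\infty$ are regular. The flux of $|\n w|^{p-2}\n w$ is $4\pi N$. Testing the equation with functions of $w$ therefore gives
\begin{equation}\label{flux}
\int_Mf(w)|\n w|^p=4\pi N\int_{t_0}^{t_\infty}f\,dt
\end{equation}
for Borel functions $f\ge0$. By the coarea formula, $(4\pi N)^{-1}|\n w|^{p-1}d\mathcal H^2$ is a probability measure on almost every $\Sigma_t$, and on every regular one. We call it the \emph{flux measure}. Put
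\[
\Phi(\xi):=2\xi^{p-1}\ell_{2a}\bigl(\xi^{-\frac{p-1}2}\bigr),\qquad
Z(t):=\frac1{8\pi N}\int_{\Sigma_t}\Phi(|\n w|),\qquad W(t):=\frac1{4\pi N}\int_{\Sigma_t}|\n w|^2,
\]
with $\Phi(0)=0$. Both $Z$ and $W$ are locally integrable, and $Z$ is the mean of $\ell_{2a}(|\n w|^{-(p-1)/2})$ for the flux measure. Since $\xi^2=\xi^{p-1}-a\Phi(\xi)$, we have for all $p$, including $p=3$,
\begin{equation}\label{DZW}
D=Z-\ell_{2a}(r),\qquad W=1-2aZ=r^{-2a}-2aD .
\end{equation}

\subsection{The computation on regular level sets}

For $\ve\ge0$ and $\xi>0$ set
\[
A_\ve(\xi)=\xi(\xi^2+\ve^2)^{\frac{p-2}2},\qquad
\lambda_\ve=\frac{\xi}{A_\ve}\frac{dA_\ve}{d\xi}=1+\frac{(p-2)\xi^2}{\xi^2+\ve^2},\qquad
\Phi_\ve(\xi)=A_\ve(\xi)\int_\xi^1\frac{z\lambda_\ve(z)}{A_\ve(z)}\,dz,
\]
and let $c_\ve=\lambda_\ve^{-1}-\frac14$. Then $\Phi_0=\Phi$, and $c_0$ is the constant $c:=\frac{2a+1}4$.

Let $v$ be a smooth solution of $\Div(A_\ve(\xi)\nu)=0$, where $\xi=|\n v|$ and $\nu=\n v/\xi$. We write $h$, $\mathring h$, $K$ and $\n^T$ for the second fundamental form, its traceless part, the Gauss curvature and the gradient of the level sets of $v$.

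\begin{Lemma}\label{lem:identities}
Let $X=\Delta v\,\nu-\n\xi=H\xi\nu-\n^T\xi$. On $\{\xi>0\}$ we have
\begin{gather}
\nu(\xi)=-H\xi/\lambda_\ve,\qquad \Div(\Phi_\ve(\xi)\nu)=H\xi^2,\qquad \langle X,\n\xi\rangle\le0,\label{id1}\\
\Div X=\xi\bigl((1-\lambda_\ve^{-1})H^2-|h|^2-|\n^T\log\xi|^2-\Ric(\nu,\nu)\bigr)=\xi(K-\cP_\ve),\label{id2}
\end{gather}
where $\cP_\ve=\frac12R+\frac12|\mathring h|^2+|\n^T\log\xi|^2+c_\ve H^2$.
\end{Lemma}

\begin{proof}
The first identity is the equation for $v$. It gives
\[
\Div(\Phi_\ve\nu)=A_\ve\,\nu(\Phi_\ve/A_\ve)=-\xi\lambda_\ve\nu(\xi)=H\xi^2,\qquad \langle X,\n\xi\rangle=-H^2\xi^2/\lambda_\ve-|\n^T\xi|^2 .
\]
Next, $\Div(\Delta v\,\nu)=\nu(\Delta v)+H(H\xi+\nu(\xi))$, while Bochner's formula reads
\[
\Delta\xi=\nu(\Delta v)+\xi\bigl(|h|^2+|\n^T\log\xi|^2+\Ric(\nu,\nu)\bigr).
\]
Subtracting gives the first equality in \eqref{id2}. The second is the Gauss equation $2\Ric(\nu,\nu)=R-2K+H^2-|h|^2$.
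\end{proof}

For $\ve=0$ and $v=w$ we define, on $\{\n w\ne0\}$,
\begin{equation}\label{calE}
\begin{aligned}
\cE&:=\cP_0-4c\eta H\xi+4c\eta^2\xi^2\\
&\phantom{:}=\tfrac12R+\tfrac12|\mathring h|^2+|\n^T\log\xi|^2+c\,(H-2\eta\xi)^2,
\end{aligned}
\end{equation}
with $\eta=\eta(w)$. On an interval of regular values, the divergence theorem gives $8\pi NZ'=\int_{\Sigma_t}H\xi$ and $8\pi NZ''=\int_{\Sigma_t}(K-\cP_0)$. By \eqref{DZW} and Proposition \ref{prop:L}, it follows that $D'=E$ and
\begin{gather}
8\pi N\,\cL D=\int_{\Sigma_t}K-4\pi N-\int_{\Sigma_t}\cE,\label{smooth}\\
\frac{dF}{d\kappa}=r^{a+1}\bigl(Tr^{a-1}D+G(E+a\eta D)\bigr).\label{slope}
\end{gather}
These identities do not require $p\le5$.

\subsection{Concavity via regularization}

Choose $t_1$ so close to $t_\infty$ that $\Sigma_{t_1}$ is a regular level sphere, and let $M_1=\{w\le t_1\}$. For $\ve>0$ let $v=v_\ve$ be the smooth solution of
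\[
\Div\bigl((|\n v|^2+\ve^2)^{\frac{p-2}2}\n v\bigr)=0\ \text{ in }M_1,\qquad v=w\ \text{ on }\partial M_1 .
\]
These functions are bounded in $C^{1,\beta}(M_1)$ for some $\beta>0$, uniformly in $\ve\le1$ \cite{L}. As $\ve\to0$ they converge to $w$ in $C^1(M_1)$, and smoothly on compact subsets of $\{\n w\neq0\}$.

\begin{Lemma}\label{lem:top}
A regular level set $\{v=t\}$ with $t_0<t<t_1$ has at most $N$ components. In particular, $\int_{\{v=t\}}K\le4\pi N$.
\end{Lemma}

\begin{proof}
Let $[t-\delta,t+\delta]$ consist of regular values, and let $f\in C_c^\infty(t-\delta,t+\delta)$ have integral $1$. Write $f(v)\,dv=\omega_1+\dots+\omega_j$, with one closed form supported near each component. By the maximum principle, every component of $\{v<t-\delta\}$ meets $\Sigma$. Likewise, every component of $\{v>t+\delta\}$ meets the sphere $\Sigma_{t_1}$, so this set is connected. Suppose that $\sum b_i\omega_i=d\phi$ with $\phi|_\Sigma=0$. Then $\phi$ vanishes on the first set and is constant on the second, so all the $b_i$ are equal. Hence $j-1\le\dim H^1(M,\Sigma;\rr)$. The last assertion follows from Gauss-Bonnet.
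\end{proof}

\begin{Proposition}\label{prop:concave}
For every nonnegative $\alpha\in C_c^\infty(t_0,t_\infty)$,
\begin{equation}\label{weak}
8\pi N\,\langle\cL D,\alpha\rangle\le-\int_{\{\n w\ne0\}}\alpha(w)\,|\n w|\,\cE\le0 .
\end{equation}
Consequently $F$ agrees almost everywhere with a concave function of $\kappa$.
\end{Proposition}

\begin{proof}
Choose $t_1$ beyond the support of $\alpha$, and fix $\ve>0$. Until we let $\ve\to0$, volume integrals are taken over $\{\xi>0\}\subset M_1$, and functions of $t$ are composed with $v$. Since $p\le5$, we have $\lambda_\ve\le4$, so $\cP_\ve\ge0$.

\emph{Step 1.} The field $X$ and the function $H\xi$ are bounded. Moreover, $\Div X$ is bounded from above. Where $\lambda_\ve\le2$, this follows from \eqref{id2} and $|h|^2\ge\frac12H^2$. Where $\lambda_\ve>2$, the function $\xi$ is bounded away from zero.

Let $\vartheta$ be smooth and non-decreasing, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. By the inequality in \eqref{id1},
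\[
0=\int\Div\bigl(\vartheta(\xi/\delta)\,\alpha X\bigr)\le\int\vartheta(\xi/\delta)\bigl(\alpha\Div X+\alpha'H\xi^2\bigr).
\]
Let $\delta\to0$. By monotone convergence, $\alpha\Div X$ is integrable and $\int(\alpha\Div X+\alpha'H\xi^2)\ge0$. Almost every value of $v$ is regular by Sard's theorem. The coarea formula, \eqref{id2} and Lemma \ref{lem:top} therefore give
\begin{equation}\label{step1}
\int\alpha\xi\cP_\ve\le4\pi N\int\alpha\,dt+\int\alpha'H\xi^2 .
\end{equation}

\emph{Step 2.} Put $\beta=4c\eta\alpha-\alpha'$. The field $\Phi_\ve(\xi)\nu$, extended by zero to $\{\xi=0\}$, is Lipschitz, because $\Phi_\ve(\xi)/\xi$ is smooth on $[0,\infty)$. Its divergence vanishes almost everywhere on $\{\xi=0\}$. Thus \eqref{id1} gives $\int\beta H\xi^2=-\int\beta'\Phi_\ve(\xi)\xi$, and \eqref{step1} becomes
\begin{equation}\label{step2}
\int\alpha\xi\bigl(\cP_\ve-4c\eta H\xi+4c\eta^2\xi^2\bigr)\le4\pi N\int\alpha\,dt+\int\xi\bigl(\beta'\Phi_\ve(\xi)+4c\eta^2\alpha\xi^2\bigr).
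\end{equation}

\emph{Step 3.} We let $\ve\to0$. If $p\ge2$, then $c_\ve\ge c\ge0$, and the integrand on the left of \eqref{step2} is nonnegative. If $p<2$, then $\frac34\le c_\ve\le c$ and $(c-c_\ve)\xi^2\le C\ve^2$, so
\[
c_\ve H^2-4c\eta H\xi+4c\eta^2\xi^2\ge-4c\eta^2\xi^2\,\frac{c-c_\ve}{c_\ve}\ge-C\ve^2 .
\]
In both cases Fatou's lemma shows that the lower limit of the left side is at least $\int_{\{\n w\ne0\}}\alpha(w)|\n w|\cE$.

On the right side, $\lambda_\ve\ge\lambda_*:=\min\{1,p-1\}$ implies $A_\ve(\xi)/A_\ve(z)\le(\xi/z)^{\lambda_*}$ for $\xi\le z$. Hence $0\le\Phi_\ve(\xi)\le C\xi^{\lambda_*}$ for $\xi\le1$, and $\Phi_\ve\to\Phi$ uniformly on bounded sets. Using $\xi^2=\xi^{p-1}-a\Phi$ and \eqref{flux}, we find that the right side converges to
\[
4\pi N\int\alpha(1+4c\eta^2)\,dt-8\pi N\int Z\,(4ac\eta^2\alpha-\beta')\,dt .
\]
The last integral is $\langle\cL Z,\alpha\rangle$. By Proposition \ref{prop:L}, the whole expression equals $-8\pi N\langle\cL D,\alpha\rangle$. This proves \eqref{weak}. Concavity follows from \eqref{selfadjoint}.
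\end{proof}

From now on $F$, $D$ and $W$ denote the continuous representatives. They are unchanged at regular values.

\section{Rigidity}

\begin{Proposition}\label{prop:rigid}
The function $F$ is constant if and only if $(M,g)$ is the given model (for $p<5$) or some model (for $p=5$).
\end{Proposition}

\begin{proof}
On the given model $D\equiv0$. For $p=5$ we have $F=\frac12(W-T^2)$, which on any model equals its mass.

Conversely, let $F$ be constant. If $p<3$, then \eqref{potential} gives $|x||\n w|=(1+o(1))r^{-a}$ on $\Sigma_t$, and so
\begin{equation}\label{WN}
r^{2a}W\to1/N\qquad\text{as }t\to t_\infty .
\end{equation}
On the other hand, $D=O(r^{-2a-1})$ by \eqref{mG}, so $r^{2a}W\to1$ by \eqref{DZW}. Therefore $N=1$ in all cases. In particular, $\Sigma$ is connected.

By \eqref{selfadjoint} and \eqref{weak}, $\cE=0$ wherever $\n w\ne0$. Let $[t_0,t^*)$ be the maximal initial interval of regular values. The corresponding level sets are connected and umbilic, $\xi=|\n w|$ is constant on each of them, and $R=0$ there. They are therefore the level sets of the distance $s$ from $\Sigma$. With $\bar r=\xi^{-(p-1)/2}$, equation \eqref{id1} gives $H=2\dot{\bar r}/\bar r$. Hence
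\[
g=ds^2+\bar r(s)^2\sigma,
\]
where the metric $\sigma$ has area $4\pi$ by the flux normalization. The equation $R=0$ says that $K_\sigma=\dot{\bar r}^2+2\bar r\ddot{\bar r}$. Thus $K_\sigma$ is constant and $\dot{\bar r}^2=K_\sigma-2\bar m/\bar r$ for some constant $\bar m$.

Suppose that $t^*<t_\infty$. Then $s$ is bounded on $\{w<t^*\}$, so $\bar r$ is bounded and $\xi$ is bounded away from zero there. By the strong maximum principle, each point of $\{w=t^*\}$ is a limit of points of $\{w<t^*\}$. So $t^*$ is regular, which is a contradiction. Hence $t^*=t_\infty$. The level sets are then spheres, $K_\sigma=1$, and $(M,g)$ is a model.

If $p<5$, then $\cE=0$ also gives $H=2\eta\xi$, that is, $\bar r'/\bar r=r'/r$. Since $\bar r/r\to1$ at infinity, $\bar r=r$.
\end{proof}

\section{Asymptotic behavior}

\begin{Proposition}\label{prop:asymp}
As $t\to t_\infty$, we have $\kappa\to\infty$ and $F/\kappa\to0$. If $N=1$, then moreover
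\[
F\to\ADM,\qquad\kappa\,\frac{dF}{d\kappa}\to0 .
\]
For $N=1$ these statements also hold for $p>5$, whenever \eqref{potential} has a solution.
\end{Proposition}

\begin{proof}
By \eqref{mG}, $\kappa=(a+1+o(1))r^{a+1}$. If $N\ge2$, then $a>0$, and \eqref{WN}, which only used \eqref{potential}, gives $D=O(r^{-2a})$. Hence $F=O(r)=o(\kappa)$.

Let $N=1$. By \eqref{potential}, $\Sigma_t$ is a radial graph for $t$ near $t_\infty$, its area is $O(r^2)$, and on it
\begin{equation}\label{decay}
\begin{gathered}
x=r\nu+O(r^{1-\tilde\tau}),\qquad|\n w|=r^{-a-1}\bigl(1+O(r^{-\tilde\tau})\bigr),\\
H=\frac2r+O(r^{-1-\tilde\tau}),\qquad|\mathring h|=O(r^{-1-\tilde\tau}).
\end{gathered}
\end{equation}
Writing $Z$ as a mean for the flux measure, we get $D=O(r^{-2a-\tilde\tau})$. Hence $F/\kappa=O(r^{-a-\tilde\tau})\to0$.

Consider the intercept $B:=F-\kappa\,dF/d\kappa$ of the tangent line to $F$. By \eqref{slope} and \eqref{mG},
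\[
B=m+mr^{2a}D-r\eta(E+a\eta D).
\]
By \eqref{DZW},
\[
-8\pi\eta(E+a\eta D)=4\pi y^2-\frac14\int_{\Sigma_t}H^2+\int_{\Sigma_t}\Bigl(\frac H2-\eta|\n w|\Bigr)^2 .
\]
The last integral is $O(r^{-2\tilde\tau})$, and $m+\frac r2y^2=\frac r2$. As $\tilde\tau>\frac12$, we obtain
\begin{equation}\label{B}
B=\frac r{8\pi}\Bigl(4\pi-\frac14\int_{\Sigma_t}H^2\Bigr)+o(1).
\end{equation}

We now use the formula
\[
\ADM=-\frac1{8\pi}\lim\int_S\bigl(\Ric-\tfrac12Rg\bigr)(x,\nu),
\]
valid along the boundaries $S$ of any exhaustion with $|S|\le C\min_S|x|^2$ \cite{MT}. By the Gauss equation, $-(\Ric-\frac12Rg)(\nu,\nu)=K-\frac14H^2+\frac12|\mathring h|^2$. Together with Gauss-Bonnet, \eqref{decay} and \eqref{B}, this gives $B\to\ADM$.

Finally, $\frac d{d\kappa}(F/\kappa)=-B/\kappa^2$ and $F/\kappa\to0$. Therefore
\[
F(\kappa)=\kappa\int_\kappa^\infty B(z)z^{-2}\,dz\to\ADM,
\]
and $\kappa\,dF/d\kappa=F-B\to0$.
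\end{proof}

\section{Applications and proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By Proposition \ref{prop:concave}, $F$ is concave in $\kappa$. Its slope therefore decreases to $\lim F/\kappa$, which is $0$ by Proposition \ref{prop:asymp}. So $F$ is non-decreasing. The other assertions are contained in Propositions \ref{prop:model}, \ref{prop:rigid} and \ref{prop:asymp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{slope}, inequality \eqref{I} says that $dF/d\kappa\ge0$ at $t_0$. Inequality \eqref{II} says that $F(t_0)\le\ADM$. Both follow from Theorem \ref{thm:mono}. Since $F$ is concave and non-decreasing with limit $\ADM$, equality in either one is equivalent to $F$ being constant.
\end{proof}

The remaining applications use one particular model. If $\rho_p>0$, then $\cS(\rho_p,y_\Sigma)$ is admissible, by the definitions of $\rho_p$ and $w$.

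\begin{Lemma}\label{lem:Dpos}
Let $p<5$ and $\rho_p>0$. For the model $\cS(\rho_p,y_\Sigma)$ we have $D\ge0$ on $[t_0,t_\infty)$, and $|\Sigma|\ge4\pi N\rho_p^2$. If $D(t_0)=0$, or if $|\Sigma|=4\pi N\rho_p^2$, then $(M,g)$ is this model.
\end{Lemma}

\begin{proof}
At $t_0$ we have $y=y_\Sigma\ge0$, and the Cauchy-Schwarz inequality gives
\[
\frac1{8\pi N}\int_\Sigma H|\n w|\le y\sqrt W\le yr^{-a}+\frac\eta2\,(W-r^{-2a}).
\]
By \eqref{DZW}, this means $E+a\eta D\le0$. Since $dF/d\kappa\ge0$ and $T,G>0$, formula \eqref{slope} shows that $D(t_0)\ge0$. Hence $F\ge m$, and so $D\ge0$, on the whole interval. If $D(t_0)=0$, the same formula gives $dF/d\kappa=0$ at $t_0$. Then $F$ is constant and $(M,g)$ is the model.

The function $z\mapsto\ell_{2a}(\sqrt z)$ is increasing and concave, because $a>-1$. The mean of $|\n w|^{1-p}$ for the flux measure on $\Sigma$ is $|\Sigma|/(4\pi N)$. By Jensen's inequality,
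\[
\ell_{2a}(\rho_p)+D(t_0)=Z(t_0)\le\ell_{2a}\bigl(\sqrt{|\Sigma|/(4\pi N)}\bigr).
\]
This proves the assertions about the area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:masscap}]
Suppose that $\rho_p>0$. Lemma \ref{lem:Dpos} gives the area inequality, and
\[
\ADM\ge F(t_0)\ge m=\frac{\rho_p}2(1-y_\Sigma^2).
\]
Equality forces $D(t_0)=0$, so the lemma gives both rigidity statements. Conversely, a model with $y_0\ge0$ has $y_\Sigma=y_0$ and $\rho_p=r_0$. Formula \eqref{horizon} follows from \eqref{Th}. For $p=3$ one uses instead that the potential of a model is the logarithm of the isotropic radius, which equals $m/2$ on the horizon.

Suppose that $\rho_p=0$. We must show that $\ADM>0$. In this case $a<0$ and $t_*:=1/a\ge t_0$. On the two-ended Schwarzschild manifold of any mass $m>0$ the potential takes all real values, so there is an admissible model of mass $m$. Since $T(t_*)=0$, scaling shows that $r(t_*)$ is a fixed multiple of $m$. The function $W$ is the mean of $|\n w|^{3-p}$ for the flux measure, and $|\n w|$ is bounded, so $W(t_*)>0$. For small $m$ we therefore have $W(t_*)\ge r(t_*)^{-2a}$, that is, $D(t_*)\ge0$. Hence $\ADM\ge F(t_*)\ge m>0$.
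\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
The first inequality and its equality case are in Lemma \ref{lem:Dpos}. For the second, we indicate the exponent by a subscript. Let $t$ be the $q$-potential of the model $\cS(\rho_q,y_\Sigma)$, and write the $p$-potential of the same model as $\varphi(t)$. Then $\varphi'=r^{a_q-a_p}$. With $\theta=\frac{p-q}{3-q}\in(0,1]$, this gives $(\varphi')^{p-1}=r^{2a_q\theta}$.

Let $W$ and $D$ refer to $w_q$. By Lemma \ref{lem:Dpos} and \eqref{DZW}, $r^{2a_q}W\le1$. Since $p-1=(1-\theta)(q-1)+2\theta$, H\"older's inequality gives $\int_{\Sigma_t}|\n w_q|^{p-1}\le4\pi NW^\theta$ for almost every $t$. Put $f=\varphi(w_q)$. For $t_1$ near $t_\infty$ let $M_1=\{w_q\le t_1\}$ and $L=\varphi(t_1)-\varphi(t_0)$. By the coarea formula,
\[
\int_{M_1}|\n f|^p\le4\pi N\bigl(L-\delta(t_1)\bigr),\qquad\delta(t_1):=\int_{t_0}^{t_1}\varphi'\bigl(1-(r^{2a_q}W)^\theta\bigr)dt\ge0 .
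\]
We pair $\n f$ with the divergence-free field $|\n w_p|^{p-2}\n w_p$. By Young's inequality,
\[
4\pi NL=\int_{M_1}|\n w_p|^{p-2}\langle\n w_p,\n f\rangle\le\frac1p\int_{M_1}|\n f|^p+\frac{p-1}p\int_{M_1}|\n w_p|^p .
\]
By \eqref{flux}, the last integral is at most $4\pi N(\max_{M_1}w_p-w_p|_\Sigma)$. Hence
\[
w_p|_\Sigma+\frac{\delta(t_1)}{p-1}\le\varphi(t_0)+\Bigl(\max_{M_1}w_p-\varphi(t_1)\Bigr).
\]
The bracket tends to $0$ as $t_1\to t_\infty$. Indeed, for $p<3$ both of its terms tend to $1/a_p$, and for $p=3$, $N=1$ both equal $\log r(t_1)+o(1)$.

Now $w_p|_\Sigma$ and $\varphi(t_0)$ are the Robin constants, for the exponent $p$, of $\cS(\rho_p,y_\Sigma)$ and $\cS(\rho_q,y_\Sigma)$. The Robin constant of $\cS(\rho,y_\Sigma)$ is strictly increasing in $\rho$, so $\rho_p\le\rho_q$. Equality forces $\delta\equiv0$, hence $D\equiv0$, and Lemma \ref{lem:Dpos} applies. The converse is clear.
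\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Here $y_\Sigma=0$, so $\Capa_p(\Sigma)=N\Lambda_p(\rho_p/2)^{3-p}$ for every $p\in(1,3)$. As $\Lambda_2=4\pi$, Bray's inequality \eqref{bray} says that $\rho_2/2\le\ADM/N$. Theorem \ref{thm:pq} gives $\rho_p\le\rho_2$, and \eqref{Nineq} follows, together with its equality case.

To see that the constant is optimal, fix distinct points $z_1,\dots,z_N\in\rr^3$. The Brill-Lindquist metrics
\[
g_j=\Bigl(1+\sum_{i=1}^N\frac1{2|x-jz_i|}\Bigr)^4g_{\rr^3}
\]
are scalar-flat and have mass $N$. After translation by $jz_i$, they converge locally smoothly on $\rr^3\setminus\{0\}$ to the Schwarzschild metric of mass $1$, whose horizon is strictly stable. For large $j$, the implicit function theorem gives a minimal sphere around each $jz_i$, converging to that horizon. Let $M_j$ be the exterior of these $N$ spheres, and let $u_j$ be its $p$-capacitary function.

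Extend $1-u_j$ by $1$ inside the spheres. The metrics $g_j$ are uniformly equivalent to the Euclidean metric on $M_j$. By \eqref{Nineq} and the Sobolev inequality, the functions $1-u_j$ have bounded $p$-energy and are bounded in $L^{3p/(3-p)}(\rr^3)$. After translation by $jz_i$, any weak limit lies in $L^{3p/(3-p)}$ and equals $1$ inside the horizon. Its Schwarzschild $p$-energy is therefore at least $\Lambda_p$. Lower semicontinuity on $N$ large disjoint balls gives $\liminf_j\Capa_p(\partial M_j)\ge N\Lambda_p$. This is the right side of \eqref{Nineq}.
\end{proof}

\section{Failure for $p>5$}

For $p>5$ the last term in \eqref{calE} is nonpositive. We prove Theorem \ref{thm:fail} by showing that it dominates the other terms for a slightly off-center sphere close to a negative mass singularity.

Fix $p>5$, so that $-1<a<-\frac12$, and fix $\tilde\tau\in(-a,1)$. We work in the Schwarzschild manifold of mass $m=-\frac12$, and let $s\in(0,\infty)$ be the distance from the singularity. Then $y^2=1+1/r$, and $r\sim(3s/2)^{2/3}$ as $s\to0$. Let $Y$ be a first spherical harmonic with $\int_{\mathbb S^2}Y^2=4\pi$.

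\smallskip
\emph{Step 1. The linearized solution.} Up to a positive factor, the linearization of $\Delta_p$ at the radial potential $t$ is
\[
L_1=(p-1)r^{-2a-2}\partial_t^2+r^{-2}\Delta_{\mathbb S^2}.
\]
Its indicial roots at infinity are those of \eqref{L0} below. They are $0$ and $-a$ on radial functions, and lie outside $(-a-1,1)$ on the other modes. Let $\varphi$ be a nontrivial solution of $(p-1)\varphi''=2r^{2a}\varphi$ that decays at infinity, so that $L_1(\varphi Y)=0$. Since $\varphi^2$ is convex in $t$, we may take $\varphi$ positive and decreasing. The function $\chi=r^{a+1}\varphi$ solves
\[
(p-1)\ddot\chi=\frac{2y}r\dot\chi+\frac{6m}{r^3}\chi .
\]
In the variable $r$, this equation has a regular singular point at $0$, with exponents $a+1\in(0,\frac12)$ and $\frac32$. The first exponent occurs in $\chi$, because $\varphi$ does not tend to $0$ at the singularity. Hence, for some $C>0$,
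\begin{equation}\label{chi}
\chi\sim Cs^\gamma\quad\text{as }s\to0,\qquad\gamma=\tfrac23(a+1)\in(0,\tfrac13),
\end{equation}
and this relation may be differentiated twice.

\smallskip
\emph{Step 2. The manifolds.} For $s_0>0$ and small $\ve$, let
\[
M_\ve=\{s\ge s_0+\ve\chi(s_0)Y\}.
\]
We look for its potential in the form $U_\ve=t+z$, with $z$ in the weighted H\"older space $C^{2,\beta}_\delta$ of functions of order $r^\delta$, where $\delta=-a-\tilde\tau\in(-a-1,0)$. The boundary value is a further unknown. After pulling back to $M_0$ by compactly supported diffeomorphisms, the linearized problem at $\ve=0$ is
\[
C^{2,\beta}_\delta\times\rr\to C^{0,\beta}_{\delta-2}\times C^{2,\beta}(\mathbb S^2),\qquad(z,b)\mapsto(L_1z,\ z|_{s=s_0}-b).
\]
This map is an isomorphism. On functions with zero spherical means, the Dirichlet problem is uniquely solvable because $\delta\in(-a-1,1)$. On radial functions, $L_1z=f$ has exactly one solution of order $\delta<0$, found by integrating twice from infinity, and $b$ absorbs its boundary value.

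The implicit function theorem now gives a solution $U_\ve$ of \eqref{potential}. It depends smoothly on $\ve$, has no critical points, and satisfies $\partial_\ve U_\ve|_{\ve=0}=-\varphi Y$. We compare $M_\ve$ with the admissible model of mass $m=-\frac12=\ADM$. This model is $\{s\ge s_\ve\}$, where $s_\ve\to s_0$.

\smallskip
\emph{Step 3. The defect to second order.} Put $e_\ve(s)=\frac1{8\pi}\int_{\{U_\ve=t(s)\}}\cE$. The level sets are spheres, so \eqref{smooth} gives $\cL D=-e_\ve$. By \eqref{selfadjoint} and Proposition \ref{prop:asymp},
\begin{equation}\label{defects}
\frac{dF}{d\kappa}(s)=\int_s^\infty Ge_\ve\,ds,\qquad \ADM-F(t_0)=\int_{s_\ve}^\infty\frac{dF}{d\kappa}\,\dot\kappa\,ds .
\end{equation}
The level set $\{U_\ve=t(s)\}$ is the graph of $s+\ve\chi(s)Y+O(\ve^2)$. Since the Hessian of $Y$ on $\mathbb S^2$ is pure trace, $\mathring h=O(\ve^2)$. On this level set,
\[
\xi=\frac{r(s)^{-a-1}}{1+\ve\dot\chi Y}+O(\ve^2).
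\]
Together with $H=-(p-1)\nu(\log\xi)$, this gives $H-2\eta\xi=(p-1)\ve\ddot\chi Y+O(\ve^2)$. Therefore, as $\ve\to0$,
\[
\ve^{-2}e_\ve\to e:=\dot\chi^2-\frac{(p-1)(p-5)}8\,r^2\ddot\chi^2 .
\]
The weighted estimate for $z$ also gives $|e_\ve|\le C\ve^2r^{-2\tilde\tau}$, with $C$ depending on $s_0$. Since $2\tilde\tau>1$, dominated convergence applies in \eqref{defects}, and
\begin{align*}
\ve^{-2}\frac{dF}{d\kappa}(t_0)&\to I(s_0):=\int_{s_0}^\infty Ge\,ds,\\
\ve^{-2}\bigl(\ADM-F(t_0)\bigr)&\to J(s_0):=\int_{s_0}^\infty I\dot\kappa\,ds .
\end{align*}

\smallskip
\emph{Step 4. The sign.} By \eqref{Tformula}, $T$ has a finite positive limit as $s\to0$. Hence, up to positive constants, $G\sim s^{-1/3}$ and $\dot\kappa=r^{-a-2}G^{-2}\sim s^{-\gamma}$. By \eqref{chi}, $\dot\chi^2\sim s^{2\gamma-2}$ and $r^2\ddot\chi^2\sim s^{2\gamma-8/3}$. So the negative term in $e$ dominates, and
\[
I(s_0)\sim-s_0^{2\gamma-2},\qquad J(s_0)\sim-s_0^{\gamma-1}\qquad\text{as }s_0\to0,
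\]
again up to positive constants. Choose $s_0$ so that both are negative, and then choose $\ve\ne0$ small. On $M_\ve$ we have $dF/d\kappa<0$ at $t_0$ and $F(t_0)>\ADM$. Thus \eqref{I} and \eqref{II} both fail, which proves Theorem \ref{thm:fail}.\qed

\appendix
\section{The $p$-potential for $3\le p\le5$}

\begin{Proposition}
Let $3\le p\le5$. Then \eqref{potential} has a unique solution, and it does not depend on the asymptotically flat chart.
\end{Proposition}

\begin{proof}
Here $-\frac12\le a\le0$, so $a+\tilde\tau>0$. Write $\varrho=|x|$ and $S_\rho=\{\varrho=\rho\}$. Up to a positive factor, the Euclidean linearization of $\Delta_p$ at $\ell_a(\varrho)$ is
\begin{equation}\label{L0}
L_0=(p-1)\Bigl(\partial_\varrho^2+\frac{a+1}\varrho\partial_\varrho\Bigr)+\varrho^{-2}\Delta_{\mathbb S^2}.
\end{equation}
On spherical harmonics of degree $l$, its indicial equation is $(p-1)\gamma(\gamma+a)=l(l+1)$. The roots are $0$ and $-a$ for $l=0$, and $1$ and $-a-1$ for $l=1$. For $l\ge2$ they lie outside $[-a-1,1]$.

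\smallskip
\emph{Step 1. Existence.} Let $\psi_\pm=\ell_a(\varrho)\pm\varrho^{-a-\tilde\tau}$. Since $\tilde\tau(a+\tilde\tau)>0$ and $\tilde\tau<\tau$, there is $\rho_0$ such that $\pm\Delta_p\psi_\pm>0$ for $\varrho\ge\rho_0$. The fluxes of $\psi_\pm$ through $S_\rho$ tend to $4\pi$. So the flux of $\psi_+$ is smaller than $4\pi$, and that of $\psi_-$ is larger.

For large $j$, let $u_j$ be $p$-harmonic between $\Sigma$ and $S_j$, zero on $\Sigma$, and equal to a positive constant on $S_j$, chosen so that the flux is $4\pi$. For $b=\min_{S_{\rho_0}}u_j$ we have $\int|\n\min\{u_j,b\}|^p=4\pi b$. This energy is at least $b^p$ times the $p$-capacity of the condenser $(\Sigma,S_{\rho_0})$. Hence $b$ is bounded, and by Harnack's inequality so is $\max_{S_{\rho_0}}u_j$.

Let $\rho_0\le\rho<j$. By comparison, the minimum of $u_j-\psi_+$ over $\{\rho\le\varrho\le j\}$ is attained on the boundary. If it were attained on $S_j$, where this function is constant, then $|\n u_j|\le|\n\psi_+|$ on $S_j$. This contradicts the values of the fluxes. So the minimum is attained on $S_\rho$. Likewise, the maximum of $u_j-\psi_-$ is attained on $S_\rho$.

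By the $C^{1,\beta}$ estimates, a subsequence converges in $C^1_{loc}(M)$ to a $p$-harmonic function $u$ with flux $4\pi$ and $u|_\Sigma=0$. The difference $z=u-\ell_a(\varrho)$ is bounded, and $\min_{S_\rho}(u-\psi_+)$ is non-decreasing in $\rho$.

\smallskip
\emph{Step 2. Blow-down.} We claim that
\[
\omega(\rho):=\sup_{\varrho\ge\rho}\varrho^{a+1}|\partial z|\to0\qquad\text{as }\rho\to\infty .
\]
The functions $\rho^a(u(\rho x)-\ell_a(\rho))=\ell_a(|x|)+\rho^az(\rho x)$ subconverge in $C^1_{loc}(\rr^3\setminus\{0\})$ to Euclidean $p$-harmonic functions. If $p>3$, the limit is $\ell_a(|x|)$, because $z$ is bounded. If $p=3$, we argue as in \cite{KV}. Let $b_\infty=\lim_\rho\min_{S_\rho}(u-\psi_+)$. Every limit lies above $\log|x|+b_\infty$ and touches it. At a touching point the common gradient is nonzero, so the strong maximum principle applies. Hence the limit equals $\log|x|+b_\infty$. The claim follows.

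\smallskip
\emph{Step 3. The rate.} There is $C_0=C_0(p)$ such that, for each $\Theta\ge2$ and all sufficiently large $\rho$,
\begin{equation}\label{improve}
\sup_{S_{\Theta\rho}}\varrho^{a+1}|\partial z|\le C_0\Theta^{-1}\bigl(\omega(\rho)+\rho^{-\tilde\tau}\bigr).
\end{equation}
To see this, consider the functions
\[
x\mapsto\frac{\rho^az(\rho x)}{\omega(\rho)+\rho^{-\tilde\tau}}
\]
on $\{|x|>1\}$, minus their means over $S_2$. By Step 2 and elliptic regularity, they solve linear equations whose coefficients converge locally in H\"older norm to those of $L_0$. The right sides tend to $0$ in the same sense, because $\tilde\tau<\tau$. By the Schauder estimates, these functions subconverge in $C^2_{loc}$, as $\rho\to\infty$, to solutions $z_\infty$ of $L_0z_\infty=0$ with $|\partial z_\infty|\le|x|^{-a-1}$.

This bound excludes the growing modes of degree $l\ge1$. The mode $\ell_a(|x|)$ is absent, because the flux of $u$ is exactly $4\pi$. Only a constant and the decaying modes with $l\ge1$ remain. Thus $|\partial z_\infty|\le\frac12C_0|x|^{-a-2}$ for $|x|\ge2$, with $C_0$ depending only on $p$. This proves \eqref{improve}.

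The right side of \eqref{improve} is non-increasing in $\rho$, so it also bounds $\omega(\Theta\rho)$. Choose $\Theta$ with $C_0\Theta^{-1}\le\frac12\Theta^{-\tilde\tau}$ and iterate. This gives $\omega(\rho)=O(\rho^{-\tilde\tau})$. As $a+\tilde\tau>0$, the function $z$ has a limit $-t_0$ at infinity. The Schauder estimates give $z+t_0=O_2(\varrho^{-a-\tilde\tau})$. So $U=u+t_0$ solves \eqref{potential}.

\smallskip
\emph{Step 4. Uniqueness.} Let $U_1$ and $U_2$ be solutions, possibly for different charts. Two asymptotically flat charts differ by a rigid motion and a term $O(|x|^{1-\tilde\tau})$ \cite{Ba}. Hence $U_1-U_2=O(|x|^{-a-\tilde\tau})\to0$. The fields $X_i=|\n U_i|^{p-2}\n U_i$ are $O(|x|^{-2})$ and have the same flux, and $U_1-U_2$ is constant on $\Sigma$. Integration by parts gives
\[
\int_M\langle X_1-X_2,\n U_1-\n U_2\rangle=0 .
\]
Therefore $\n U_1=\n U_2$, and so $U_1=U_2$.
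\end{proof}

\end{document}
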